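# The Kronecker polytope up to a universal constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** To any $d$ probability vectors $\lambda=(\lambda^1,\dots,\lambda^d)$ we attach the value $\ell(\lambda)$ of an explicit linear program. We prove that the smallest rank of a $d$-partite state with these marginal spectra lies between $\ell(\lambda)$ and $\lceil C_d\,\ell(\lambda)\rceil$, where $C_d$ depends only on $d$. In particular, in every format, the Kronecker polytope contains $\{\ell\le 1/7200\}$ and is contained in $\{\ell\le 1\}$. The proof combines the geometry of the open HKKN stratum with a discrete Poincaré inequality.

## 1 Introduction

A point outside the Kirwan polyhedron of a representation $V$ is separated from it by the label of the open HKKN stratum of $V\times M$, where $M$ is a flag manifold. Paradan and Ressayre [PR25] developed the stratification of such products in order to reach the inequalities of moment polyhedra. Here we use the open stratum to control all these inequalities at once, uniformly in the dimension, for the representation
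$$\mathbb C^{n_1}\otimes\cdots\otimes\mathbb C^{n_d}\quad\text{of}\quad GL_{n_1}\times\cdots\times GL_{n_d}.$$

Its moment polytope $\Delta(n_1,\dots,n_d)$ consists of the marginal spectra of unit tensors. Describing it is the one-body quantum marginal problem. For $d=3$ it is the Kronecker polytope, which governs the asymptotic non-vanishing of Kronecker coefficients.

Complete systems of inequalities were obtained by Klyachko [Kly04], Ressayre [Res10] and Vergne–Walter [VW17]. They require a separate cohomological or determinantal computation in each format, and are explicit only in small dimensions [Fra02, BDR25]. Membership is in $\mathrm{NP}\cap\mathrm{coNP}$ [BCMW17], and scaling algorithms test it up to an additive error [BFG+18]. A criterion valid in all dimensions is known for flat spectra [BRV18], and there are families of necessary inequalities valid in all dimensions [Res19, Mor26]. To our knowledge, no explicit condition on arbitrary spectra was known to be necessary and, up to a dimension-free constant, sufficient.

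Let $\lambda=(\lambda^1,\dots,\lambda^d)$, where $d\geq2$ and $\lambda^s$ is a probability vector with entries $\lambda^s_1\ge\dots\ge\lambda^s_{n_s}>0$. Zero eigenvalues play no role and are always discarded. A *coupling* of $\lambda$ is a probability measure $\pi$ on the grid $I=[n_1]\times\dots\times[n_d]$ with marginals $\lambda^1,\dots,\lambda^d$. An *$s$-line* is a subset of $I$ obtained by fixing all coordinates except the $s$-th. We define the *load*
$$
\ell(\pi)=\max_{1\le s\le d}\ \max_{L\ s\text{-line}}\ \sum_{\mathbf i\in L}\frac{\pi(\mathbf i)}{\lambda^s_{i_s}},
\qquad
\ell(\lambda)=\min_{\pi\ \text{coupling}}\ell(\pi).
$$
Let $r(\lambda)$ be the smallest rank of a density operator on $\bigotimes_s\mathbb C^{n_s}$ whose marginal spectra are $\lambda^1,\dots,\lambda^d$. Thus $\lambda\in\Delta(n_1,\dots,n_d)$ if and only if $r(\lambda)=1$.

**Theorem A.** *Let $C_d=24\,d\cdot 10^{d-1}$. For all $n_1,\dots,n_d$ and all $\lambda$,*
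$$\ell(\lambda)\ \le\ r(\lambda)\ \le\ \lceil C_d\,\ell(\lambda)\rceil .$$
*In particular,*
$$\ell(\lambda)\le 1/C_d\ \Longrightarrow\ \lambda\in\Delta(n_1,\dots,n_d)\ \Longrightarrow\ \ell(\lambda)\le 1 .$$

The spectra are realized exactly, and there is no hypothesis on the sizes, gaps or multiplicities of the eigenvalues. The number $\ell(\lambda)$ is the value of a linear program in $n_1\cdots n_d+1$ variables. So, for fixed $d$ and rational $\lambda$, the rank $r(\lambda)$ can be computed within a constant factor in deterministic polynomial time.

For the next statement, $\lambda\otimes\mu$ denotes the tuple of product distributions $\lambda^s\otimes\mu^s$, and $\mathbf u_m$ denotes the tuple of $d$ uniform distributions on $m$ points.

**Theorem B.**

1. *Let $\alpha,\beta,\gamma$ be partitions of $n$, and let $\lambda=(\alpha,\beta,\gamma)/n$. If the Kronecker coefficient $g(\alpha,\beta,\gamma)$ is nonzero, then $\ell(\lambda)\le1$. If $\ell(\lambda)\le 1/7200$, then $g(N\alpha,N\beta,N\gamma)\ne0$ for some $N\ge1$.*
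2. *If $d\ge3$ and $\ell(\lambda)\le1$, then $r(\lambda\otimes\mathbf u_{7200})=1$.*
3. *If $\ell(\lambda)<1$, then $r(\lambda^{\otimes N})=1$ for every integer $N\ge \log C_d/\log(1/\ell(\lambda))$.*

By the second point, the necessary condition $\ell\le1$ becomes sufficient after each party is given one maximally mixed system. The size of this system depends neither on the dimensions nor on $d$.

The method also applies to symmetric tensors. For a probability vector $\mu$ of length $n$, let $r^{\rm sym}_d(\mu)$ be the smallest rank of a density operator on $\mathrm{Sym}^d\mathbb C^n$ whose one-body marginal has spectrum $\mu$.

**Theorem C.** *With $\lambda=(\mu,\dots,\mu)$, we have*
$$\ell(\lambda)\le r_d^{\rm sym}(\mu)\le\lceil 24\,d!\,10^{d-1}\,\ell(\lambda)\rceil .$$

These results do not determine the facets of the polytopes. The constants are not optimized, but some gap is unavoidable: $C_3$ cannot be replaced by a number smaller than $2$ (Example 2.4).

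In Section 2, we prove the lower bound and collect elementary properties of the load.

In Section 3, we study the open stratum when $\lambda$ is not realizable. Its label has few negative weights, in the sense that they can be matched injectively with roots. This is a known consequence of the dominance condition of [Res10], in the infinitesimal form of [VW17]. We include a direct proof.

Section 4 contains the main new step. We smooth an arbitrary coupling, keeping its marginals and losing only a constant in the load, so that it satisfies a Poincaré inequality indexed by the roots.

In Section 5, we show that for the smoothed coupling the matched negative weights cannot outweigh the positive ones. This proves the theorems.

### Notation

We write $[n]=\{1,\dots,n\}$ and $x_-=\max(-x,0)$. Hermitian products are linear in the first variable, and matrices carry the Hilbert–Schmidt norm. For $r\ge1$, set
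$$V_r=\mathbb C^{n_1}\otimes\cdots\otimes\mathbb C^{n_d}\otimes\mathbb C^r,$$
with standard basis $e_{\mathbf i,a}$, where $\mathbf i\in I$ and $a\in[r]$. Let $E^s_{kl}$ be the elementary matrix sending $e_l$ to $e_k$, acting on the $s$-th factor. The $s$-th marginal of $v\in V_r$ is the Hermitian matrix with entries
$$\rho_s(v)_{kl}=\langle v,E^s_{kl}v\rangle .$$
Put $\Lambda_s=\mathrm{diag}(\lambda^s)$. By purification, $r(\lambda)\le r$ if and only if some $v\in V_r$ satisfies $\rho_s(v)=\Lambda_s$ for all $s$.

## 2 The load

### 2.1 The lower bound

The following argument is the usual bound on the diagonal entries of an orthogonal projection.

**Lemma 2.1.** *We have $\ell(\lambda)\le r(\lambda)$.*

*Proof.* Let $v\in V_r$ satisfy $\rho_s(v)=\Lambda_s$ for all $s$. Then $\pi(\mathbf i)=\sum_a|v_{\mathbf i,a}|^2$ is a coupling of $\lambda$.

Fix $s$. The slices $\{i_s=k\}$ of $v$, divided by $\sqrt{\lambda^s_k}$, form an orthonormal family in a space whose standard basis is indexed by the pairs $(L,a)$, with $L$ an $s$-line. Bessel's inequality, applied to the basis vector $(L,a)$, gives
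$$\sum_{\mathbf i\in L}\frac{|v_{\mathbf i,a}|^2}{\lambda^s_{i_s}}\le1 .$$
Summing over $a$ yields $\ell(\pi)\le r$. ∎

### 2.2 Properties and examples

**Lemma 2.2.**

1. $\ell(\lambda\otimes\mu)\le\ell(\lambda)\,\ell(\mu)$.
2. $\displaystyle \max_s\ \frac{n_s}{\prod_{t\ne s}n_t}\ \le\ \ell(\lambda)\ \le\ \max_s\ n_s\prod_{t\ne s}\lambda^t_1$.

*In particular $\ell(\lambda)>0$, and $\ell(\mathbf u_m)=m^{2-d}$.*

*Proof.* For a product of two couplings, the line sums in the definition of the load multiply. This gives the first point. For any coupling, the line sums over all $s$-lines add up to $n_s$, which gives the lower bound in the second point. The upper bound is the load of the independent coupling. ∎

The load detects obstructions that are invisible to ranks and entropies.

**Example 2.3.** Let $N\geq2$. Let $\lambda^1=\lambda^2$ have one entry $1/2$ and $N^2$ entries $1/(2N^2)$. Let $\lambda^3$ have $N$ entries $1/(2N)$ and $N^2$ entries $1/(2N^2)$. The three entropies satisfy the strict triangle inequalities, and so do the logarithms of the three ranks.

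Call an index heavy if its eigenvalue exceeds $1/(2N^2)$. Under any coupling $\pi$, the expected number of heavy coordinates is $3/2$. Hence at least two coordinates are heavy with probability at least $1/4$.

The event that the first two coordinates are heavy is a single $3$-line, of mass at most $\ell(\pi)/(2N)$. The event that exactly the first and third are heavy lies in $N$ lines of direction $2$, so its mass is at most $N\ell(\pi)/(2N^2)$. The same holds for the second and third. Therefore $r(\lambda)\ge\ell(\lambda)\ge N/6$.

**Example 2.4.** By [BRV18], for pairwise coprime $a,b,c\geq 2$, the triple of uniform spectra belongs to $\Delta(a,b,c)$ if and only if $abc-a^2-b^2-c^2+2\ge0$. For $(a,b,c)=(2,n,n+2)$ with $n\geq3$ odd, this expression equals $-6$. The load is $(n+2)/(2n)$, which tends to $1/2$. So the best constant in Theorem A for $d=3$ is at least $2$.

## 3 The open stratum

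Fix an integer $r$ with $1\le r<r(\lambda)$. To a tuple $h=(h^1,\dots,h^d)$ with $h^s\in\mathbb R^{n_s}$, we associate the function
$$\chi(\mathbf i)=h^1_{i_1}+\dots+h^d_{i_d}.$$
It is the weight of $e_{\mathbf i,a}$ evaluated at $h$.

**Proposition 3.1.** *There exists $h$ with the following properties.*

1. $\sum_{s,k}h^s_k\lambda^s_k<0$.
2. *There is an injective map $(\mathbf i,a)\mapsto(s,k,l)$, defined on $\{(\mathbf i,a)\in I\times[r]:\chi(\mathbf i)<0\}$, such that*
$$l<k=i_s\qquad\text{and}\qquad\chi(\mathbf i)=h^s_k-h^s_l .$$

We obtain $h$ by minimizing
$$F(v)=\sum_s\|\rho_s(v)-\Lambda_s\|^2$$
on $V_r$. Up to normalization, this amounts to minimizing the square of the moment map on the product of $V_r$ with the opposite coadjoint orbit through $\lambda$. Thus $h$ is the label of the open stratum in the sense of [Kir84, PR25]. The proof below uses only the first two variations of $F$.

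### 3.1 First variation

Since $\operatorname{tr}\rho_s(v)=\|v\|^2$, the function $F$ is proper. Let $v$ be a minimum point. We have $F(v)>0$ because $r<r(\lambda)$. Put $H_s=\rho_s(v)-\Lambda_s$. Let $H$ be the operator on $V_r$ which is the sum of the $H_s$, each acting on its own factor.

For $w\in V_r$ and anti-Hermitian matrices $X_s$, consider
$$
\varphi(\epsilon)=\sum_s\big\|\rho_s(v+\epsilon w)-e^{\epsilon X_s}\Lambda_se^{-\epsilon X_s}\big\|^2 .
$$
By equivariance of the marginals, $\varphi(\epsilon)$ is a value of $F$. So $\varphi$ is minimal at $0$.

Set $(M_s)_{kl}=\langle w,E^s_{kl}v\rangle$. Then
$$\rho_s(v+\epsilon w)=\rho_s(v)+\epsilon(M_s+M_s^*)+\epsilon^2\rho_s(w).$$
The coefficients of $\epsilon$ and $\epsilon^2$ in the expansion of $\varphi$ are respectively
$$
4\operatorname{Re}\langle w,Hv\rangle-2\sum_s\operatorname{tr}\big(X_s[\Lambda_s,H_s]\big)\tag{3.1}
$$
and
$$
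2\langle Hw,w\rangle+\sum_s\big\|M_s+M_s^*-[X_s,\Lambda_s]\big\|^2-\sum_s\operatorname{tr}\big(H_s[X_s,[X_s,\Lambda_s]]\big).\tag{3.2}
$$

The vanishing of (3.1) gives $Hv=0$ and $[\Lambda_s,H_s]=0$. Acting on $v$ by unitary matrices that commute with the $\Lambda_s$, we may assume that $H_s=\mathrm{diag}(h^s)$, and that $h^s$ is non-increasing on each level set of $\lambda^s$. In other words,
$$
k<l\ \text{ and }\ h^s_k<h^s_l\quad\Longrightarrow\quad\lambda^s_k>\lambda^s_l.\tag{3.3}
$$
Now $He_{\mathbf i,a}=\chi(\mathbf i)e_{\mathbf i,a}$, and
$$\sum_s\operatorname{tr}(H_s\Lambda_s)=\langle Hv,v\rangle-\sum_s\|H_s\|^2=-F(v)<0 .$$
This is the first point of Proposition 3.1.

### 3.2 Second variation

As $Hv=0$, the vector $E^s_{kl}v$ lies in the eigenspace of $H$ for the eigenvalue $h^s_k-h^s_l$.

**Lemma 3.2.** *For $c<0$, the eigenspace $\ker(H-c)$ is spanned by the vectors $E^s_{kl}v$ with $l<k$ and $h^s_k-h^s_l=c$.*

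*Proof.* Suppose that a nonzero $w\in\ker(H-c)$ is orthogonal to all these vectors. Then $(M_s)_{kl}$ can be nonzero only if $k<l$ and $h^s_k-h^s_l=c$. For such pairs, (3.3) allows us to set
$$(X_s)_{kl}=\frac{(M_s)_{kl}}{\lambda^s_l-\lambda^s_k},\qquad (X_s)_{lk}=-\overline{(X_s)_{kl}} .$$
Let the other entries of $X_s$ be zero. Then $[X_s,\Lambda_s]=M_s+M_s^*$. Moreover,
$$
\operatorname{tr}\big(H_s[X_s,[X_s,\Lambda_s]]\big)=-\sum_{k,l}(h^s_k-h^s_l)(\lambda^s_k-\lambda^s_l)\,|(X_s)_{kl}|^2\ \ge0 .
$$
Hence (3.2) is at most $2c\|w\|^2<0$. This contradicts the minimality of $\varphi(0)$. ∎

For each negative eigenvalue $c$, write the spanning vectors of Lemma 3.2 as the columns of a matrix, in the basis $\{e_{\mathbf i,a}:\chi(\mathbf i)=c\}$. This matrix has full row rank. A nonzero term in the expansion of a nonzero maximal minor gives an injection from rows to columns that passes through nonzero entries.

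The coefficient of $e_{\mathbf i,a}$ in $E^s_{kl}v$ vanishes unless $i_s=k$. Also, distinct values of $c$ involve disjoint sets of triples $(s,k,l)$. The union of these injections therefore satisfies the second point, and Proposition 3.1 is proved.

## 4 Smoothing a coupling

For a real function $h$ on a finite set $J$, define its *dispersion*
$$\delta_h(J)=\min_{c\in\mathbb R}\sum_{k\in J}|h_k-c| .$$
If $J_1,\dots,J_p$ are disjoint subsets of $J$, then $\sum_i\delta_h(J_i)\le\delta_h(J)$.

### 4.1 Decomposing a spectrum into intervals

**Proposition 4.1.** *Let $\mu_1\ge\dots\ge\mu_n>0$. There are numbers $m_J\ge0$, indexed by the nonempty intervals $J\subset[n]$, with the following properties, where $\omega(k)=\sum_{J\ni k}m_J/|J|$.*

1. *For every $k$, we have $\sum_{J\ni k}m_J=\mu_k$.*
2. *For every $k$,*
$$\sum_{J\ni k}\frac{m_J}{|J|}\sum_{j\in J}\frac1{\mu_j}\le10 .$$
3. *For every $h\in\mathbb R^n$,*
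$$\sum_{l<k}\omega(k)\,|h_k-h_l|\le12\sum_Jm_J\,\delta_h(J).$$

The decomposition of $\mu$ into its superlevel sets would lose a logarithmic factor in the second point. We avoid this by cutting the superlevel sets into shorter intervals. Two interlaced systems of cuts are used, so that the third point survives.

**Construction.** Put $\mu_k=0$ for $k>n$, and $b_0=0$. As long as $b_{t-1}<n$, define
$$
\tau_t=\mu_{b_{t-1}+1},\qquad b_t=\min\{b\ge2b_{t-1}+1:\ \mu_{b+1}\le\tau_t/2\},
$$
and call $B_t=\{b_{t-1}+1,\dots,b_t\}$ a *block*. The last block may extend beyond $n$. Put $\tau_t=0$ for all later $t$. By construction,
$$
|B_t|>b_{t-1},\qquad 2|B_t|\ge b_t+1,\qquad\tau_{t+1}\le\tau_t/2.\tag{4.1}
$$

Say that $B_t$ is *flat* if $\mu_k>\tau_t/2$ for all $k\in B_t$. By minimality of $b_t$, this holds whenever $b_t>2b_{t-1}+1$. It also holds for $t=1$. Therefore
$$
B_t\ \text{not flat}\quad\Longrightarrow\quad t\ge2\ \text{ and }\ |B_t|=b_{t-1}+1\le2|B_{t-1}|.\tag{4.2}
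$$

For $0<\theta<\mu_1$, let $S_\theta=\{k:\mu_k>\theta\}$, and define $T=T(\theta)$ by $\tau_{T+1}\le\theta<\tau_T$. The set $S_\theta$ consists of $B_1,\dots,B_{T-1}$ and a nonempty initial segment of $B_T$.

For $e\in\{0,1\}$, let $\mathcal P(\theta,e)$ be the partition of $S_\theta$ into intervals obtained by cutting after $b_t$ for every $t$ such that
$$1\le t\le T-2,\qquad t\equiv e\pmod 2 .$$
These partitions have three properties.

* **(P1)** Each part meets at most three blocks, which are consecutive. Each block meets at most one part.
* **(P2)** A part that meets $B_t$, with $t\ge2$, contains $B_t$ or $B_{t-1}$. Indeed, it contains $B_t$ if $t<T$, and there is no cut after $b_{T-1}$.
* **(P3)** Each part $J$ satisfies $\max J\le2|J|$. Indeed, a part that begins at $b_t+1$ with $t\ge1$ contains $B_{t+1}$, and $|B_{t+1}|>b_t$.

We set
$$m_J=\frac12\sum_{e=0,1}\operatorname{Leb}\{\theta:\ J\in\mathcal P(\theta,e)\}.$$
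The first point of Proposition 4.1 holds because $k\in S_\theta$ exactly when $\theta<\mu_k$.

**Proof of the second point.** By (P1), the intervals $J\ni k$ with $m_J>0$ are contained in a union of at most five blocks. It is thus enough to show that, for every $t$,
$$A_t:=\sum_J\frac{m_J}{|J|}\sum_{j\in J\cap B_t}\frac1{\mu_j}\le2 .$$

Suppose that $B_t$ is flat. Exactly one part of $\mathcal P(\theta,e)$ meets $B_t$ when $\theta<\tau_t$, and none does otherwise. Hence
$$A_t\le\frac2{\tau_t}\sum_{J\cap B_t\ne\emptyset}m_J=2 .$$

Suppose that $B_t$ is not flat. By (P2) and (4.2), every part meeting $B_t$ has at least $|B_t|/2$ elements. Hence
$$A_t\le\frac2{|B_t|}\sum_{j\in B_t\cap[n]}\frac1{\mu_j}\sum_{J\ni j}m_J\le2 .$$

**Proof of the third point.** Write $\delta=\delta_h$. We proceed in three steps.

*Step 1.* The triangle inequality gives $\sum_{l<k\le p}|h_k-h_l|\le p\,\delta([p])$ for every $p\le n$. Together with (P3), this yields
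$$
\sum_{l<k}\omega(k)|h_k-h_l|=\sum_J\frac{m_J}{|J|}\sum_{k\in J}\sum_{l<k}|h_k-h_l|\le2\sum_Jm_J\,\delta([\max J]).\tag{4.3}
$$

*Step 2.* For the last part $J$ of $\mathcal P(\theta,e)$ we have $[\max J]=S_\theta$. The other parts end at the cuts. A cut after $b_t$ occurs for one value of $e$, and exactly when $\theta<\tau_{t+2}$. So
$$
\sum_Jm_J\,\delta([\max J])=\int_0^{\mu_1}\delta(S_\theta)\,d\theta+\frac12\sum_{t\geq1,\ \tau_{t+2}>0}\tau_{t+2}\,\delta([b_t]).
$$
The intervals $[\tau_{t+2},\tau_{t+1})$ are disjoint. The $t$-th one has length at least $\tau_{t+2}$, and on it $S_\theta\supset[b_t]$. Consequently
$$
\sum_Jm_J\,\delta([\max J])\le\frac32\int_0^{\mu_1}\delta(S_\theta)\,d\theta.\tag{4.4}
$$

*Step 3.* We claim that
$$
\delta(S_\theta)\le2\sum_{e=0,1}\ \sum_{J\in\mathcal P(\theta,e)}\delta(J).\tag{4.5}
$$
This is clear if $T=1$, so assume $T\ge2$. For $1\le t\le T-1$, put $U_t=(B_t\cup B_{t+1})\cap S_\theta$, and let $c_t$ attain the minimum in $\delta(U_t)$. For $t\le T-2$, the block $B_{t+1}$ is contained in $U_t\cap U_{t+1}$, and (4.1) gives
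$$
b_t\,|c_t-c_{t+1}|\le\sum_{k\in B_{t+1}}\big(|h_k-c_t|+|h_k-c_{t+1}|\big).
$$
For $k\in B_t$, we compare $h_k$ with $c_{T-1}$ through $c_t,c_{t+1},\dots,c_{T-1}$. This gives
$$
\begin{aligned}
\delta(S_\theta)&\le\sum_{k\in S_\theta}|h_k-c_{T-1}|\\
&\le\delta(U_{T-1})+\sum_{t=1}^{T-2}\Big(\sum_{k\in B_t}|h_k-c_t|+b_t|c_t-c_{t+1}|\Big)\ \le\ 2\sum_{t=1}^{T-1}\delta(U_t).
\end{aligned}
$$
For fixed $e$, the sets $U_t$ with $t\not\equiv e\pmod 2$ are disjoint, and each lies in a single part of $\mathcal P(\theta,e)$. Their dispersions therefore add up to at most $\sum_{J\in\mathcal P(\theta,e)}\delta(J)$. This proves (4.5).

Integrating (4.5) gives $\int\delta(S_\theta)\,d\theta\le4\sum_Jm_J\delta(J)$. With (4.3) and (4.4), we obtain the third point, with the constant $2\cdot\frac32\cdot4=12$. ∎

### 4.2 The smoothed coupling

Apply Proposition 4.1 to each $\lambda^s$, and denote the resulting data by $m^s_J$ and $\omega_s$.

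**Proposition 4.2.** *There is a coupling $\tilde\pi$ of $\lambda$ such that, for every $s$:*

1. *$\tilde\pi(\mathbf i)\le10^{d-1}\,\ell(\lambda)\,\omega_s(i_s)$ for all $\mathbf i\in I$;*
2. *for every $h=(h^1,\dots,h^d)$, with $\chi(\mathbf i)=\sum_th^t_{i_t}$,*
$$\sum_{l<k}\omega_s(k)\,|h^s_k-h^s_l|\le12\sum_{\mathbf i}\tilde\pi(\mathbf i)\,|\chi(\mathbf i)| .$$

*Proof.* Define
$$K_s(j,k)=\frac1{\lambda^s_j}\sum_{J\ni j,k}\frac{m^s_J}{|J|}.$$
The first two points of Proposition 4.1 and the definition of $\omega_s$ give
$$
\sum_kK_s(j,k)=1,\qquad\sum_j\lambda^s_jK_s(j,k)=\lambda^s_k,\tag{4.6}
$$
$$
\sum_jK_s(j,k)\le10,\qquad K_s(j,k)\le\frac{\omega_s(k)}{\lambda^s_j}.\tag{4.7}
$$
Choose a coupling $\pi$ with $\ell(\pi)=\ell(\lambda)$, and set
$$\tilde\pi(\mathbf i)=\sum_{\mathbf j\in I}\pi(\mathbf j)\prod_{t=1}^dK_t(j_t,i_t).$$
By (4.6), this is a coupling of $\lambda$. By (4.7),
$$
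\tilde\pi(\mathbf i)\le\omega_s(i_s)\sum_{(j_t)_{t\ne s}}\Big(\sum_{j_s}\frac{\pi(\mathbf j)}{\lambda^s_{j_s}}\Big)\prod_{t\ne s}K_t(j_t,i_t)\le\omega_s(i_s)\,\ell(\lambda)\,10^{d-1}.
$$
This is the first point.

For every $j\in[n_s]$ and every real number $c$, we have
$$
\sum_kK_s(j,k)\,|h^s_k+c|\ge\frac1{\lambda^s_j}\sum_{J\ni j}\frac{m^s_J}{|J|}\,\delta_{h^s}(J).
$$
Take $j=j_s$ and $c=\sum_{t\ne s}h^t_{i_t}$. Multiply by $\pi(\mathbf j)\prod_{t\ne s}K_t(j_t,i_t)$, and sum over $\mathbf j$ and $(i_t)_{t\ne s}$. Since the $s$-th marginal of $\pi$ is $\lambda^s$, we get
$$
\sum_{\mathbf i}\tilde\pi(\mathbf i)|\chi(\mathbf i)|\ge\sum_j\sum_{J\ni j}\frac{m^s_J}{|J|}\,\delta_{h^s}(J)=\sum_Jm^s_J\,\delta_{h^s}(J).
$$
The second point now follows from the third point of Proposition 4.1. ∎

## 5 Proofs of the main results

### 5.1 Proof of Theorem A

The lower bound is Lemma 2.1. For the upper bound, it suffices to show that every integer $r$ with $1\le r<r(\lambda)$ satisfies $r<C_d\,\ell(\lambda)$. Indeed, $\lceil C_d\,\ell(\lambda)\rceil$ is a positive integer that violates this inequality.

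Fix such an $r$. Let $h$ be given by Proposition 3.1 and $\tilde\pi$ by Proposition 4.2. Put
$$\mathcal N=\sum_{\mathbf i}\tilde\pi(\mathbf i)\,\chi(\mathbf i)_- .$$
Since $\tilde\pi$ is a coupling of $\lambda$, we have
$$\sum_{\mathbf i}\tilde\pi(\mathbf i)\chi(\mathbf i)=\sum_{s,k}h^s_k\lambda^s_k<0 .$$
As $|\chi|=\chi+2\chi_-$, it follows that $\mathcal N>0$ and
$$
\sum_{\mathbf i}\tilde\pi(\mathbf i)|\chi(\mathbf i)|<2\mathcal N.\tag{5.1}
$$

The number $r\mathcal N$ is the sum of $\tilde\pi(\mathbf i)|\chi(\mathbf i)|$ over the pairs $(\mathbf i,a)$ with $\chi(\mathbf i)<0$. If $(\mathbf i,a)$ is matched with $(s,k,l)$, then by the first point of Proposition 4.2 its term is at most
$$10^{d-1}\ell(\lambda)\,\omega_s(k)\,|h^s_k-h^s_l| .$$
The matching is injective. Using the second point of Proposition 4.2 and then (5.1), we obtain
$$
\begin{aligned}
r\mathcal N&\le10^{d-1}\ell(\lambda)\sum_{s=1}^d\sum_{l<k}\omega_s(k)|h^s_k-h^s_l|\\
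&\le12\,d\,10^{d-1}\ell(\lambda)\sum_{\mathbf i}\tilde\pi(\mathbf i)|\chi(\mathbf i)|\ <\ C_d\,\ell(\lambda)\,\mathcal N .
\end{aligned}
$$
Hence $r<C_d\,\ell(\lambda)$. ∎

### 5.2 Proof of Theorem B

We use the description of rational points of moment polytopes due to Mumford and Brion [Mum84, Bri87]. In the present case (see [Fra02, CHM07]), it says that $(\alpha,\beta,\gamma)/n$ lies in the Kronecker polytope if and only if $g(N\alpha,N\beta,N\gamma)\ne0$ for some $N\ge1$. As $C_3=7200$, the first point follows from Theorem A.

For $d\ge3$ we have $C_{d+1}/C_d\le14$, so $C_d\le7200^{d-2}$. If $\ell(\lambda)\le1$, Lemma 2.2 gives
$$\ell(\lambda\otimes\mathbf u_{7200})\le7200^{2-d}\le1/C_d .$$
Under the hypothesis of the third point, the same lemma gives $\ell(\lambda^{\otimes N})\le\ell(\lambda)^N\le1/C_d$. In both cases Theorem A applies. ∎

### 5.3 Proof of Theorem C

The lower bound follows from $r(\lambda)\le r^{\rm sym}_d(\mu)$.

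Let $1\le r<r_d^{\rm sym}(\mu)$. We repeat Section 3, minimizing $F$ on the subspace $\mathrm{Sym}^d\mathbb C^n\otimes\mathbb C^r$ of $V_r$. We take $w$ in this subspace and $X_1=\dots=X_d$, so that $\varphi(\epsilon)$ is again a value of the function being minimized.

The matrices $H_s$ and $M_s$ are now independent of $s$. The operator $H$ preserves the subspace, and
$$(M_s)_{kl}=\tfrac1d\langle w,E_{kl}v\rangle,\qquad\text{where } E_{kl}=\sum_sE^s_{kl}.$$
Formulas (3.1) and (3.2) are unchanged. We obtain a vector $h\in\mathbb R^n$ with $\sum_kh_k\mu_k<0$, such that each negative eigenspace of $H$ in the subspace is spanned by vectors $E_{kl}v$ with $l<k$.

The subspace has a basis indexed by the pairs $(\mathbf m,a)$, where $\mathbf m$ is a multiset of size $d$ in $[n]$ and $a\in[r]$. The $(\mathbf m,a)$-coefficient of $E_{kl}v$ vanishes unless $k\in\mathbf m$. So the pairs $(\mathbf m,a)$ with $\chi(\mathbf m)<0$ are matched injectively with pairs $l<k$ such that $k\in\mathbf m$ and $\chi(\mathbf m)=h_k-h_l$.

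Take $\tilde\pi$ and $\mathcal N$ as in Section 5.1, so that (5.1) holds. All the functions $\omega_s$ equal the same function $\omega$. A multiset containing $k$ has at most $d!$ orderings $\mathbf i$, and each of them satisfies $\tilde\pi(\mathbf i)\le10^{d-1}\ell(\lambda)\,\omega(k)$. Therefore
$$
r\mathcal N\le d!\,10^{d-1}\ell(\lambda)\sum_{l<k}\omega(k)|h_k-h_l|<24\,d!\,10^{d-1}\ell(\lambda)\,\mathcal N ,
$$
and we conclude as for Theorem A. ∎

## References

[BCMW17] P. Bürgisser, M. Christandl, K. Mulmuley, M. Walter, *Membership in moment polytopes is in NP and coNP*, SIAM J. Comput. 46 (2017).

[BDR25] M. Bulois, R. Denis, N. Ressayre, *An algorithm to compute the Kronecker cone and other moment cones*, arXiv:2505.08812.

[BFG+18] P. Bürgisser, C. Franks, A. Garg, R. Oliveira, M. Walter, A. Wigderson, *Efficient algorithms for tensor scaling, quantum marginals and moment polytopes*, FOCS 2018.

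[Bri87] M. Brion, *Sur l'image de l'application moment*, Lecture Notes in Math. 1296, Springer, 1987.

[BRV18] J. Bryan, Z. Reichstein, M. Van Raamsdonk, *Existence of locally maximally entangled quantum states via geometric invariant theory*, Ann. Henri Poincaré 19 (2018).

[CHM07] M. Christandl, A. Harrow, G. Mitchison, *Nonzero Kronecker coefficients and what they tell us about spectra*, Comm. Math. Phys. 270 (2007).

[Fra02] M. Franz, *Moment polytopes of projective G-varieties and tensor products of symmetric group representations*, J. Lie Theory 12 (2002).

[Kir84] F. Kirwan, *Cohomology of quotients in symplectic and algebraic geometry*, Princeton University Press, 1984.

[Kly04] A. Klyachko, *Quantum marginal problem and representations of the symmetric group*, arXiv:quant-ph/0409113.

[Mor26] S. Morelli, *Dimension-free marginal inequalities for pure three-party states*, arXiv:2610.28162.

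[Mum84] D. Mumford, appendix to L. Ness, *A stratification of the null cone via the moment map*, Amer. J. Math. 106 (1984).

[PR25] P.-E. Paradan, N. Ressayre, *HKKN-stratifications in a non-compact framework*, arXiv preprint, 2025.

[Res10] N. Ressayre, *Geometric invariant theory and the generalized eigenvalue problem*, Invent. Math. 180 (2010).

[Res19] N. Ressayre, *Horn inequalities for nonzero Kronecker coefficients*, Adv. Math. 356 (2019).

[VW17] M. Vergne, M. Walter, *Inequalities for moment cones of finite-dimensional representations*, J. Symplectic Geom. 15 (2017).
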